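# Freezing transitions in a soft fluid of long molecules: an exact isotropic–nematic–smectic A phase diagram

Claude

*Autonomous unpublished manuscript*

**Abstract.** We minimize the second-order density functional of a three-dimensional fluid of freely rotating molecules over all distributions of positions and orientations. The pair interaction is explicit, soft, of finite range and invariant under all rigid motions, and it contains the Gay–Berne well-depth factor. For every sufficiently large elongation we prove that each global minimizer is exactly isotropic, uniaxial nematic or smectic A, however large the box and without assuming weak layering. Below a temperature $T_*$ the liquid freezes directly into the smectic. Above $T_*$ a nematic phase intervenes. We also prove that the functional gives the exact pressure of the particle system in the Kac limit.

## I. Introduction

Rod-like molecules usually lose the symmetry of the isotropic liquid (I) in stages. In the uniaxial nematic (N) their axes select a director $n$, while their centres remain uniformly distributed. In the smectic A phase (Sm A) the centres also gather into equally spaced fluid layers normal to $n$. Since the intermolecular forces single out no direction, a molecular theory must explain why the axes align, why the density varies in only one direction, and why that direction is $n$.

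The standard model for these questions is that of Gay and Berne (GB) [1]. For length-to-width ratio $x_0$, put $\chi=(x_0^2-1)/(x_0^2+1)$. The GB factor that favours parallel axes $e,e'$, normalized to have maximum one, is

$$\epsilon(e,e')=\left[\frac{1-\chi^2}{1-\chi^2(e\cdot e')^2}\right]^{1/2}.\tag{1.1}$$

We keep this factor and replace the rest of the GB potential by a soft interaction. Let $L=-\ln(1-\chi^2)\simeq 2\ln (x_0/2)$, and let

$$q(k)=\frac{\sin\pi k}{\pi k(1-k^2)},\qquad R=(1-k^2)^2q^4,\qquad K=16k^6q^4 .$$

The pair energy $U(x,e,e')$, in units of $k_BT$, is defined by its Fourier transform in the separation $x$:

$$\begin{aligned}\hat U={}&LR\,[a-b(1-64k^2)\epsilon]-\beta K\epsilon\\&+Lk^4q^4\,[P_2(e\cdot e')-P_2(\hat k\cdot e)P_2(\hat k\cdot e')].\end{aligned}\tag{1.2}$$

Here $a>b>0$ are fixed, $\beta=1/T$, and $\hat k$ is the direction of the wave vector. The terms proportional to $L$ are athermal, as steric interactions are. Since $\hat U$ is $q^4$ times a polynomial in the wave vector and is $O(k^{-6})$, $U$ is continuous. By the Paley–Wiener theorem it vanishes for $|x|>4\pi$. It is invariant under simultaneous rotations and under $e\to-e$.

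Simulations of the GB fluid with $x_0=4.4$ show both a direct I–Sm A transition and the sequence I–N–Sm A [2]. Mishra, Ram and Singh [3] reproduced this diagram by density-functional theory. They used Percus–Yevick correlations and numerically compared trial states with four order parameters at four temperatures. Later work varied $x_0$ [4] and included the correlations of the ordered phase [5]. In these calculations, as in McMillan's theory [6], the symmetry of the ordered phase is an input.

Rigorous results cover mean-field nematics [7], smectic bifurcations in Landau–de Gennes theory [8], and nematic and columnar order on lattices [9]. Periodic minimizers of mean-field functionals are known in one dimension [10]. Closest to our problem are the theorems of Daneri and Runa [11] and Reggiani [12], who prove that lamellae minimize certain isotropic energies. Those are sharp-interface energies of a two-valued field, with neither entropy nor molecular orientations. We know of no published proof of a smectic A global minimizer for a rotation-invariant molecular pair functional.

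In this paper we prove that the model (1.2) has the two phase sequences found in [3], with no assumption on the form of the density. The theorem concerns (1.2), not the full GB potential. Section II sets up the functional and the required properties of its kernel. Section III determines all global minimizers and ends with the precise statement of the result. Section IV discusses its scope.

## II. Isotropic liquid: the direct correlation function

Let $V$ be a periodic cube. Functions on $V$ are extended periodically to $\mathbb R^3$, and $de$ is the uniform probability measure on the sphere. The grand potential of a density $\rho(x,e)\ge0$ is

$$\Omega[\rho]=\int_V\!\!\int \rho\left(\ln\rho-1-\mu+\tfrac12\,U*\rho\right)de\,dx ,\tag{2.1}$$

where $U*\rho$ includes integration over $e'$. If $\rho_f$ is the isotropic stationary density, then $\Omega[\rho]-\Omega[\rho_f]$ is the second-order functional of [3,13] with direct correlation function $-U$.

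Put $\lambda=\mu/L$ and

$$r_\pm=\frac{1+(1-b/a)^{\mp1/2}}{b},\qquad \lambda_*=ar_-=1+(a-b)r_+ .\tag{2.2}$$

Note that $r_-<2/b<r_+$. Fix ranges $T\in[T_-,T_+]$ and $\lambda\in[\lambda_-,\lambda_+]$, as wide as desired, with

$$0<T_-<r_+<T_+,\qquad 0<\lambda_-<\lambda_*,\qquad \lambda_+>1+(a-b)T_+ .\tag{2.3}$$

Throughout, $L$ is large. Constants $C$, and those implied by $O(\cdot)$ and $\asymp$, depend only on $a$, $b$ and these ranges. Everything up to the end of Sec. III C also holds for $\beta=0$.

### A. The angular factor

Expanding (1.1) gives $\epsilon=\sum_j p_j(e\cdot e')^{2j}$ with $p_j\ge0$. Hence

$$\epsilon(e,e')=\Phi(e)\cdot\Phi(e'),\qquad \Phi(e)=\bigoplus_j\sqrt{p_j}\;e^{\otimes 2j}.$$

Here $\Phi(e)$ is a unit vector in a real Hilbert space on which rotations act orthogonally. With $\kappa^2=e^L-1$ and $\theta$ the angle between the axes, $\epsilon=(1+\kappa^2\sin^2\theta)^{-1/2}$.

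The integral operator with kernel $\epsilon^3$ has norm

$$\int\epsilon^3de=\int_0^1(1+\kappa^2-\kappa^2y^2)^{-3/2}dy=e^{-L}.$$

It is the Gram operator of the vectors $\Phi(e)^{\otimes3}$. Therefore every unit vector $v$ satisfies

$$\int(v\cdot\Phi)^6de\le e^{-L},\qquad \int e^{L|v\cdot\Phi|}de\le e^7 .\tag{2.4}$$

The second bound follows from the first because $e^{Ly}\le e^6+e^Ly^6$ on $[0,1]$.

Fix an axis $n$ and put $X(e)=1-\epsilon(e,n)$. Let $\mathcal T$ be the plane spanned by the derivatives of $\Phi$ at $n$; it is orthogonal to $\Phi(n)$. Let $D(e)$ be the component of $\Phi(e)-\Phi(n)$ orthogonal to $\mathcal T$. Then

$$\|\Phi(e)-\Phi(n)\|^2=2X,\quad \Phi(n)\cdot D=-X,\quad \sin^2\theta\le4X,\quad \|D\|\le8X.\tag{2.5}$$

To check the inequalities, put $y=\kappa^2\sin^2\theta$, so that $X\ge\frac14\min(y,1)$. Unit-speed derivatives of $\Phi$ have norm $\kappa$, which gives

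$$\|D\|^2=2X-\kappa^{-2}(\partial_\theta\epsilon)^2=2X-y\cos^2\theta\,(1+y)^{-3}.$$

For $y\le1$ this is at most $y-y(1-4y)\le64X^2$. For $y\ge1$ it is at most $2X\le8X^2$.

Next let $f_M=e^{-MX}/Z_M$ be a probability density on the sphere. For $y\le3/4$, the set $\{X\le y\}$ consists of two caps of total measure $\asymp ye^{-L}$. The set $\{X>3/4\}$ contributes at most $e^{-3M/4}$ to $Z_M$. Thus $Z_M\asymp e^{-L}/L$ for $3L/2\le M\le CL$. For $2L\le M\le CL$ it follows that

$$\int f_Me^{LX/2}\le C,\qquad \int f_MX\le \frac CL,\qquad \int f_Me^{LX^2/4}\le1+\frac CL .\tag{2.6}$$

The last bound uses $e^{LX^2/4}-1\le (C/L)e^{LX/2}$.

### B. A comparison kernel

We bound $U$ from below by a kernel that agrees with it on the expected phases. This is the strategy of linear-programming bounds [14], used for lamellae in [12].

We first need a radial probability density $\psi$ on $\mathbb R^3$ with

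$$\begin{gathered}\hat\psi=0\ \text{ for }k\ge\tfrac12,\qquad \psi\asymp(1+|x|)^{-12},\qquad|\nabla\psi|\le C\psi,\\(1-60k^2)R\le\hat\psi^2\le R .\end{gathered}\tag{2.7}$$

Start from the normalized square of a real radial function whose transform is smooth and supported in $k<1/4$. Its second moment can be made arbitrarily close to $16\pi^2$, the first Dirichlet eigenvalue of that ball. Convolve it twice with the uniform measure on the sphere of radius $\pi$, and once with a density proportional to $(\tau^2+|x|^2)^{-6}$. The first line of (2.7) then holds.

Since $18\pi^2<180$, for small $\tau$ we may take the total second moment below $180$. Then $\hat\psi\ge1-30k^2$, so $\hat\psi^2\ge1-60k^2$. For $k<1/2$ we also have $\hat\psi^2\le(\sin\pi k/\pi k)^4\le R\le1$. This gives the second line.

Let $\hat\xi$ be real, smooth and radial, supported in $3/4<k<5/4$, and equal to one near $k=1$. Define the matrix

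$$S(\hat k,e)=ee-\tfrac13I-P_2(\hat k\cdot e)\left(\hat k\hat k-\tfrac13I\right).$$

Its average over rotations of $e$ about $\hat k$ is zero. The last bracket in (1.2) equals $\frac32S\!:\!S'$, where $S'=S(\hat k,e')$. Set

$$\hat U_0=L\hat\psi^2(a-b\epsilon)-\beta(2\hat\xi-\hat\xi^2)\epsilon+\sqrt L\,\hat\xi^2\left[(1-k^2)^2\epsilon+S\!:\!S'\right].\tag{2.8}$$

The difference $\hat U-\hat U_0$ is a combination of the positive semidefinite kernels $1$, $S\!:\!S'$ and $\epsilon$. The first two coefficients are nonnegative, by (2.7) and because $q\ne0$ on the support of $\hat\xi$. The third is at least

$$4Lbk^2R-\beta(K-2\hat\xi+\hat\xi^2)-\sqrt L\,\hat\xi^2(1-k^2)^2 .$$

From $q(1)=1/2$ and $q'(1)=-3/4$ we get $K(1)=1$ and $K'(1)=0$. The last two terms are therefore bounded by $C\sqrt L\,k^2R$, and this coefficient is nonnegative too. If $\Omega_0$ denotes (2.1) with kernel $U_0$, then

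$$\Omega\ge\Omega_0 .\tag{2.9}$$

In real space the first term of (2.8) is at least $L(a-b)\,\psi*\psi$, and the others are bounded by $C\sqrt L\,\psi$. Hence

$$U_0(x,e,e')\ge L\psi(x)/C .\tag{2.10}$$

## III. Freezing transitions

We use two entropy inequalities. The first is Gibbs' inequality for probability densities,

$$\int f\ln(f/f')\ge\int fg-\ln\int f'e^g .$$

For the second, let $\langle\cdot\rangle$ be any average and put $H(\rho|\sigma)=\langle\rho\ln(\rho/\sigma)-\rho+\sigma\rangle$. Since $H\ge\langle(\sqrt\rho-\sqrt\sigma)^2\rangle$, the Cauchy–Schwarz inequality gives, for vector-valued $g$,

$$\|\langle(\rho-\sigma)g\rangle\|^2\le2\langle(\rho+\sigma)\|g\|^2\rangle\,H(\rho|\sigma).\tag{3.1}$$

All functionals below attain their minima. Their sublevel sets are weakly compact in $L^1$ because mass and entropy are bounded there, and their kernels are continuous. The minimizers satisfy the Euler–Lagrange equation and are positive and continuous.

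### A. A single layer

A *profile* is a density $\sigma(t,e)$ with $t\in\mathbb R/2\pi\mathbb Z$. With $\langle\cdot\rangle$ the uniform average over $(t,e)$, put

$$r=\langle\sigma\rangle,\qquad m_0=\langle\sigma\Phi\rangle,\qquad m_1=\langle\sigma e^{-it}\Phi\rangle,\qquad p=\|m_0\|/r,$$

$$\omega[\sigma]=\langle\sigma(\ln\sigma-1-\mu)\rangle+\tfrac L2\left(ar^2-b\|m_0\|^2\right)-\beta\|m_1\|^2 .\tag{3.2}$$

Write $\omega_*=\min\omega$. Let $f(e)$ be the normalized orientational marginal of $\sigma$, and let $\overline g=\langle\sigma g\rangle/r$.

Suppose that $\sigma$ is axially symmetric about $n$ and that $\rho(x,e)=\sigma(n\cdot x,e)$ is periodic on $V$. Only wave vectors $jn$, $j\in\mathbb Z$, occur. The term $S\!:\!S'$ drops out by axial symmetry, $R(1)=0$, and $q(j)=0$ for $j\ge2$. Thus

$$\Omega[\rho]=|V|\,\omega[\sigma].\tag{3.3}$$

**Lemma 1.** For each $\eta>0$ there is $\delta\in(0,\eta^2]$ such that, for large $L$, every profile with $\omega[\sigma]\le\omega_*+\delta L$ is of one of two types:

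- *disordered:* $p<\eta$, $\;|r-\lambda/a|<\eta$ and $\lambda<\lambda_*+\eta$;
- *ordered:* $p>1-\eta$, $\;|r-(\lambda-1)/(a-b)|<\eta$ and $\lambda>\lambda_*-\eta$.

*Proof.* Gibbs' inequality and (2.4) give $\int f\ln f\ge Lp-7$. By Jensen's inequality,

$$\omega\ge L\,W(r,p)-C(1+r^2),\qquad W=rp-\lambda r+\tfrac12(a-bp^2)r^2 .$$

For $r>0$, $W$ is strictly concave in $p$, so its minima have $p=0$ or $p=1$. The candidates are $(\lambda/a,0)$ and, if $\lambda>1$, $((\lambda-1)/(a-b),1)$. Their values are $-\lambda^2/2a$ and $-(\lambda-1)^2/2(a-b)$, which cross at $\lambda_*$.

The trial profiles $r$ and $rf_{2L}$ give $\omega_*\le L\min W+C\ln L$. A profile as in the lemma therefore has $r\le C$ and $W\le\min W+\delta+C(\ln L)/L$. Compactness in $(r,p,\lambda)$ completes the proof. ∎

We take $\eta$ small. The densities of the two types then lie on opposite sides of $2/b$, separated by a fixed gap.

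### B. Local averages

Let $\rho$ be a bounded positive density on $\mathbb R^3\times S^2$. As in the theory of Kac interactions [15], we study it through local averages. The *window* at $y$ is the average

$$\langle g\rangle=\langle g\rangle_y=\iint\psi(x-y)\,g(x,e)\,de\,dx .$$

Choose $n=n(y)$, measurably in $y$, to maximize $\langle\rho\Phi\rangle\cdot\Phi(n)$. Since $\hat\psi(jn)=0$ for $j\ne0$, the phase $t=n\cdot x \bmod 2\pi$ is exactly uniformly distributed in the window. The two meanings of $\langle\cdot\rangle$ thus agree on functions of $(t,e)$.

Let $\sigma$ be the conditional expectation of $\rho$ given $(t,e)$. Define the local excess

$$E(y)=H(\rho|\sigma)+\omega[\sigma]-\omega_*\ \ge0 .\tag{3.4}$$

Call the window *bad* if $E>\delta L$. Otherwise it is ordered or disordered, according to Lemma 1. In a disordered window put $\sigma^\circ=r$. In an ordered window let $\sigma^\circ$ be the average of $\sigma$ over rotations of $e$ about $n$.

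**Lemma 2.** For sufficiently small fixed $\eta$ and large $L$:

1. In a disordered window, $\|\langle(\rho-r)\zeta\Phi\rangle\|^2\le CE/L$ whenever $|\zeta(x)|\le1$.
2. In an ordered window, $\overline X\le\min\{2\eta,\,C(1+E)/L\}$, and $\|\langle(\rho-\sigma^\circ)g\rangle\|^2\le CE/L$ whenever $\|g(x,e)\|^2\le X(e)$.
3. If $E=0$, then $\rho=\sigma^\circ$ almost everywhere on $\mathbb R^3\times S^2$.

*Proof.* The constants in this proof do not depend on $\eta$. Put $J=H(\rho|\sigma^\circ)=H(\rho|\sigma)+H(\sigma|\sigma^\circ)$. The moments $m_j^\circ$ of $\sigma^\circ$ are orthogonal projections of $m_j$. Since $\omega[\sigma^\circ]\ge\omega_*$,

$$E\ge J-\tfrac12Lb\|m_0-m_0^\circ\|^2-\beta\|m_1-m_1^\circ\|^2 .\tag{3.5}$$

*Disordered windows.* Here $\|m_0\|\le C\eta$, so (3.5) gives $J\le C\eta^2L$. Young's inequality states that

$$\langle(\rho-r)h\rangle\le J+r\langle e^h-1-h\rangle .$$

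Take $h=\tau\zeta\,v\cdot\Phi$ with $\|v\|=1$ and $0<\tau\le L/2$. Hölder's inequality and (2.4) bound the last term by $C\tau^2e^{-L/3}$. The choice $\tau=\min(L/2,e^{L/6}\sqrt J)$ gives

$$\|\langle(\rho-r)\zeta\Phi\rangle\|^2\le C\left(J/L^2+e^{-L/3}\right)J\le C\eta^2J/L .$$

Using $\zeta=1,\cos t,\sin t$ in (3.5), we find $J\le2E$ for small $\eta$. This proves statements 1 and 3 for such windows.

*Ordered windows.* The choice of $n$ gives $1-\overline X\ge p^2$, so $\overline X\le2\eta$. It also gives $m_0\perp\mathcal T$, so $m_0=r(\Phi(n)+\overline D)$. By (2.5),

$$\|m_0\|^2\le r^2\left(1-2\overline X+64\overline X^{\,2}\right),\qquad m_1=\langle\sigma e^{-it}\rangle\Phi(n)+O\big(\overline X^{1/2}\big).$$

Compare $\sigma$ with the product of its $t$-marginal and $f_M$, where $M=Lbr\ge 2L$. For that product, $\|m_0\|^2\ge r^2(1-2\int f_MX)$. Subadditivity of entropy and (2.6) yield

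$$E\ge r\int f\ln(f/f_M)-CL\overline X^{\,2}-C\overline X^{1/2}-CL^{-1/2}.$$

By Gibbs' inequality and (2.6), the integral is at least $L\overline X/2-C$. It is also at least $L\overline{X^2}/4-C/L$. The first bound gives $\overline X\le C(1+E)/L$ for small $\eta$. The second then gives

$$L\overline{X^2}\le C(E+L^{-1/2})\qquad\text{if }E\le1 .$$

Now $m_0-m_0^\circ=\langle(\rho-\sigma^\circ)D\rangle$ and $m_1-m_1^\circ=\langle(\rho-\sigma^\circ)e^{-it}(\Phi-\Phi(n))\rangle$. By (3.1), their squared norms are at most $C\overline{X^2}J$ and $C\overline XJ$. Thus (3.5) gives $J\le2E$ whenever $E\le E_0$, where $E_0$ is a small constant. This proves statement 3.

Finally, for $\|g\|^2\le X$, (3.1) and the Cauchy–Schwarz inequality give

$$\|\langle(\rho-\sigma^\circ)g\rangle\|^2\le C\overline X\min(J,1).$$

This is at most $CE/L$, both for $E\le E_0$ and for $E>E_0$. ∎

From now on $\eta$ and $\delta$ are fixed. Apply statement 3 to $\rho=\sigma(n\cdot x,e)$ with $\sigma$ a minimizer of $\omega$. It shows that every minimizing profile is either constant, or ordered and axially symmetric.

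### C. Reduction to a single layer

Let $\rho$ minimize $\Omega_0$ on $V$. By (2.10),

$$\rho=e^{\mu-U_0*\rho}\le e^{L(\lambda_+-r(x)/C)},\qquad r(x)=\langle\rho\rangle_x .$$

If a unit ball had sufficiently large mass, $r$ would be large throughout it. This would force $\rho\le1$ there, a contradiction. Hence every unit ball has mass at most $C$.

Define $u=\xi*\int\rho\Phi\,de$. Let $\Pi$ be the matrix field with Fourier coefficients $\hat\xi\int S(\hat k,e)\hat\rho(k,e)\,de$. The mass bound shows that $r$, $\nabla r$, $u$ and $\nabla u$ are bounded by $C$. From (2.8),

$$\begin{aligned}\Omega_0[\rho]={}&\int_V\Big\{\langle\rho(\ln\rho-1-\mu)\rangle+\tfrac L2(ar^2-b\|m_0\|^2)\\&\qquad+\beta\big\langle\tfrac12\|u\|^2-\rho\,u\cdot\Phi\big\rangle\Big\}dy+\tfrac12\sqrt L\,\mathcal P,\end{aligned}\tag{3.6}$$

where $\mathcal P=\int_V\big(\|(\Delta+1)u\|^2+|\Pi|^2\big)$.

In each window write

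$$u=u_1\cos t+u_2\sin t+w,\qquad u_1=2\langle u\cos t\rangle,\quad u_2=2\langle u\sin t\rangle .$$

Then $\langle we^{ijt}\rangle=0$ for every integer $j$. For $j=\pm1$ this holds by construction, and for other $j$ it follows from the supports of $\hat\xi$ and $\hat\psi$. Consequently $\langle\sigma\,w\cdot\Phi\rangle=0$. Completing the squares in $u_1,u_2$ gives

$$\big\langle\tfrac12\|u\|^2-\rho\,u\cdot\Phi\big\rangle\ge-\|m_1\|^2-\langle(\rho-\sigma)\,w\cdot\Phi\rangle .$$

Also $\langle\rho\ln\rho\rangle=\langle\sigma\ln\sigma\rangle+H(\rho|\sigma)$. The braces in (3.6) are therefore at least

$$\omega_*+E-\beta\langle(\rho-\sigma)\,w\cdot\Phi\rangle .\tag{3.7}$$

The last term bounds what can be gained by departing from flat layers. We control it in three steps. Put $Q(y)=nn$ in ordered windows and $Q(y)=0$ in all others, and define

$$G(y)=\int_{\mathbb R^3}\frac{\|(I-Q(y))\nabla u(z)\|^2+\|(\Delta+1)u(z)\|^2}{(1+|z-y|)^6}\,dz .$$

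If $F'$ is obtained from $F$ by a smooth, compactly supported Fourier multiplier, the Cauchy–Schwarz inequality gives

$$\|F'(x)\|^2\le C\int(1+|z-x|)^{-6}\|F(z)\|^2dz .\tag{3.8}$$

For the multipliers used below, $C$ is uniform in $n$.

*Step 1: the remainder $w$.* Let $\nabla_\perp=(I-nn)\nabla$, with $n=n(y)$ held fixed. The field $u$ is band-limited, and $(\partial_n^2+1)u=(\Delta+1)u-\nabla\cdot\nabla_\perp u$. Hence (3.8) gives

$$\|\nabla_\perp u(x)\|^2+\|(\partial_n^2+1)u(x)\|^2\le C(1+|x-y|)^6G(y).$$

Use variation of constants along the line through $y$ parallel to $n$, and then integrate $\nabla_\perp u$ away from that line. This shows that $u$ differs from a combination of $\cos t$ and $\sin t$ by at most $C(1+|x-y|)^4\sqrt G$. Subtracting the projection on $\cos t,\sin t$ preserves this bound, so it holds for $w$.

Both $\rho$ and $\sigma(n\cdot x,e)$ have bounded mass in unit balls, and $\psi\le C(1+|x|)^{-12}$. Thus $\langle(\rho+\sigma)\|w\|^2\rangle\le CG$. By (3.1),

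$$\beta|\langle(\rho-\sigma)\,w\cdot\Phi\rangle|\le C\sqrt{EG}\le\tfrac14E+CG .\tag{3.9}$$

*Step 2: the layers are normal to the director.* We claim that

$$\|(I-Q(y))\nabla u(y)\|^2\le \frac CL E(y)+C\int\frac{|\Pi(z)|^2}{(1+|z-y|)^6}\,dz .\tag{3.10}$$

In a bad window this follows from $\|\nabla u\|\le C$. In a disordered window, use $\int\nabla\xi=0$ and Lemma 2 with $\zeta$ proportional to $\partial_i\xi(y-x)/\psi(x-y)$.

In an ordered window, define a vector-valued Schwartz function by

$$\hat\Gamma(k,e)=i\hat\xi\;k\times S(\hat k,e)\big(2n-(n\cdot\hat k)\hat k\big).$$

Up to multiples of $\hat k$, the vector $S(\hat k,n)n$ equals $\frac12[1+(n\cdot\hat k)^2]n$, and $S(\hat k,n)\hat k$ equals $(n\cdot\hat k)n$. Therefore $\Gamma(x,n)=\nabla\xi\times n$. It follows that

$$\nabla u(y)\times n-\Phi(n)\iint\Gamma(y-x,e)\rho\,de\,dx=\langle\rho g\rangle,$$

$$g=\frac{\Gamma(y-x,n)\Phi(e)-\Gamma(y-x,e)\Phi(n)}{\psi(x-y)} .$$

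The double integral is a multiplier applied to $\Pi$, so (3.8) bounds it. Since $\Gamma$ is affine in $ee$, (2.5) gives $\|g\|^2\le CX$.

Moreover $\langle\sigma^\circ g\rangle=0$. Indeed, only the modes $k=\pm n$ of $\sigma^\circ$ contribute, and there both $k\times n$ and the axial average of $S$ vanish. Lemma 2 now proves (3.10).

*Step 3: the director varies slowly.* We claim that, for $|y-y'|$ below a small constant,

$$|Q(y)-Q(y')|^2\le C\,[E(y)+E(y')]/L .\tag{3.11}$$

This is immediate if one window is bad or both are disordered. One cannot be ordered and the other disordered, because $r$ is Lipschitz and the two density ranges are separated.

Suppose both are ordered, with axes $n,n'$, and put $B=\langle\rho(ee-I/3)\rangle_{y'}$. Apply Lemma 2 at $y$ to $g=(ee-nn)\psi(x-y')/\psi(x-y)$, and at $y'$ to $g=ee-n'n'$. Axial symmetry gives

$$B=c\,(nn-I/3)+O\big(\sqrt{E(y)/L}\big)=c'(n'n'-I/3)+O\big(\sqrt{E(y')/L}\big),$$

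where $c'=\langle\rho P_2(e\cdot n')\rangle_{y'}\ge r(y')(1-12\eta)\ge1/b$. Acting on a unit vector perpendicular to $n$ and $n'$ shows that $c-c'$ is of the size of the errors. So is $c'(nn-n'n')$, which proves (3.11).

Chaining (3.11) along a segment gives

$$\int_V|Q(y+z)-Q(y)|^2dy\le C(1+|z|)^2L^{-1}\int_VE .$$

Together with (3.10) and $\|\nabla u\|\le C$, this yields $\int_VG\le C\mathcal P+CL^{-1}\int_VE$. Equations (3.6), (3.7) and (3.9) now give

$$\Omega_0[\rho]-|V|\omega_*\ge\Big(\frac34-\frac CL\Big)\int_VE+\Big(\frac{\sqrt L}2-C\Big)\mathcal P .\tag{3.12}$$

For large $L$, independently of $V$, both coefficients are positive. Thus $\Omega\ge\min\Omega_0\ge|V|\omega_*$.

If $\Omega[\rho]=|V|\omega_*$, then $\rho$ also minimizes $\Omega_0$, and $E(y)=0$ for some $y$. By Lemma 2, $\rho=\sigma^\circ(n\cdot x,e)$ on all of space, where $\sigma^\circ$ is a minimizing profile that is axially symmetric about the same $n$. Conversely, (3.3) shows that every such state that fits the box attains the bound.

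### D. Order parameter equations

The constant stationary profile is unique, since it solves $\ln r+L(a-b\int\epsilon\,de)\,r=\mu$. An ordered minimizer satisfies

$$\ln\sigma=\mu-Lar+(Lb\,m_0+\alpha_1\cos t+\alpha_2\sin t)\cdot\Phi(e),$$

with $\alpha_1+i\alpha_2=2\beta r\,\overline{e^{it}\Phi}$. The vectors $m_0,\alpha_1,\alpha_2$ are invariant under rotations about $n$, and hence orthogonal to $\mathcal T$.

Shift $t$ so that $\alpha_2\cdot\Phi(n)=0$ and $A=\alpha_1\cdot\Phi(n)\in[0,2\beta r]$. With $Y=LD$, the equation becomes

$$\sigma=\frac rZ\exp\left[A\cos t-brLX+(v_0+v_1\cos t+v_2\sin t)\cdot Y\right],\tag{3.13}$$

$$v_0=\frac{br}L\,\overline Y,\qquad (v_1,v_2)=\frac{2\beta r}L\;\overline{(\cos t,\sin t)\,(\Phi(n)+Y/L)} .\tag{3.14}$$

Here $Z$ is the normalizing factor. For a minimizer, Lemma 2 gives $v=(v_0,v_1,v_2)=O(1/L)$.

Regard (3.14) as a fixed-point equation for $v$, with parameters $2/b\le r\le C$, $|A|\le C$ and $\beta$. Let the parameters and $v$ vary in complex neighbourhoods of small fixed radius $\tau$ about real values and about $v=0$. The exponent in (3.13) changes by at most $C\tau(1+LX)$.

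By (2.6), $Z$ then changes by a factor $1+O(\tau)$, and the averages in (3.14) stay bounded. The map is thus holomorphic and $O(1/L)$. By Cauchy's estimates it is a contraction on a smaller ball. Its unique fixed point is $O(1/L)$ and holomorphic in the parameters. Uniqueness also shows that it is axially symmetric, that $v_2=0$, and that $v_0$ is even and $v_1$ odd in $A$.

Two scalar equations remain, the definition of $A$ and the normalization. With $s=A^2$ they read

$$A=2\beta r\,\overline{(1-X)\cos t}=A\,F(r,s,\beta),\qquad F=\beta r\,\frac{2I_1(A)}{AI_0(A)}+O(1/L),\tag{3.15}$$

$$\mu=L(a-b)r+brL\overline X+\ln(r/Z)=L[1+(a-b)r]+\ln L+O(1).\tag{3.16}$$

Here $I_0,I_1$ are modified Bessel functions. Both error terms are holomorphic in $(r,s,\beta)$, so their derivatives obey the same bounds.

For $\lambda\ge\lambda_*-\eta$, (3.16) determines $r$ uniquely, with $\partial_\mu r>0$ and $\partial_sr=O(1/L)$. Substitute this $r$ in $F$ and call the result $\Theta(\mu,s,\beta)$. In terms of the positive zeros $j_\nu$ of $J_0$,

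$$\frac{2I_1(A)}{AI_0(A)}=\sum_{\nu\ge1}\frac4{j_\nu^2+s}.$$

Therefore $\partial_s\Theta\le-1/C$.

The solution with $A=0$ is a nematic profile $r_N(\mu)f(e)$, which does not depend on $\beta$. The function

$$\Theta_0(\mu,\beta)=\Theta(\mu,0,\beta)=\beta r_N(\mu)+O(1/L)\tag{3.17}$$

has positive derivatives in both arguments. A solution with $A>0$ requires $\Theta=1$. There is at most one, and there is none if $\Theta_0\le1$. It is smectic, because $\overline{\cos t}=I_1(A)/I_0(A)+O(A/L)>0$.

If $\Theta_0>1$, the nematic is unstable. To see this, write $Lv_1=A\alpha'+O(A^3)$ and put $\phi=1+\alpha'\cdot D$. Linearizing (3.13)–(3.15) gives

$$\alpha'=\beta r\int f\phi\,\Phi,\qquad \alpha'\cdot\Phi=\Theta_0+\phi-1 .$$

Hence

$$\omega[rf(1+\tau\phi\cos t)]-\omega[rf]=\frac{r\tau^2}4(1-\Theta_0)\int f\phi+O(\tau^3).$$

This is negative for small $\tau$, since $\int f\phi=1+O(1/L)$.

An ordered minimizer is therefore unique up to rotations and shifts. It is nematic if $\Theta_0\le1$ and smectic if $\Theta_0>1$.

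### E. Location of the transitions

Adding the minimality inequalities at two values of $\mu$ shows that the density of minimizers is nondecreasing in $\mu$. By Lemma 1 there is then a single value $\mu_1(\beta)$ below which minimizers are isotropic and above which they are ordered.

Both kinds exist at $\mu_1$, because the Euler–Lagrange equation makes the set of minimizers compact as $\mu$ varies. Since Lemma 1 holds for every $\eta$, as $L\to\infty$ we have $\mu_1/L\to\lambda_*$, and the coexisting densities tend to $r_-$ and $r_+$.

At $\beta=0$ minimizers do not depend on $t$, by Jensen's inequality. Put $\mu_0=\mu_1(0)$. A $t$-independent minimizer at any $\beta$ is also a minimizer at $\beta=0$. Hence the isotropic phase requires $\mu\le\mu_0$, and the nematic requires $\mu\ge\mu_0$. Define $T_*$ by

$$\Theta_0(\mu_0,1/T_*)=1 .$$

By (3.17), $T_*$ is unique and tends to $r_+$.

If $T<T_*$, then $\Theta_0>1$ for all $\mu\ge\mu_0$, and the nematic never occurs.

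If $T>T_*$, the ordered minimizer at $\mu_1\le\mu_0$ has $\Theta_0<1$. It is nematic, which forces $\mu_1=\mu_0$. By (2.3) and (3.17), $\Theta_0$ crosses one at a unique $\mu_2>\mu_0$, where $r=T+O(1/L)$. Just above $\mu_2$, the implicit function theorem shows that $s$ grows linearly from zero.

### F. The particle system

Consider molecules with activity $e^\mu$ and pair energy $\gamma^3U(\gamma x,e,e')$ in the box $\gamma^{-1}V$. Let $\Xi$ be their grand partition function, and let the side of $V$ be a multiple of $2\pi$. We show, by the coarse-graining method of [16], that

$$\gamma^3|V|^{-1}\ln\Xi\to-\omega_*\quad\text{as }\gamma\to0,\text{ uniformly in }V.\tag{3.18}$$

Here $L$ is fixed and constants may depend on it.

Rescale to the box $V$ and put $h=\gamma^3$. The activity becomes $e^\mu/h$ and the pair energy $hU$. The Gibbs variational principle, with a Poisson trial state of intensity $\rho/h$, gives $h\ln\Xi\ge-\min\Omega=-|V|\omega_*$.

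For the upper bound, divide $V$ into cubes of side $2\pi$. Divide each cube times the sphere into small cells, in the same way for every cube. To occupation numbers $N_i$ associate the density $\rho$ that is constant on cell $i$ and has mass $hN_i$ there. Let $M_j$ be its mass in cube $j$.

We have $N!\ge(N/e)^N$, and $U$ is uniformly continuous and of finite range. The weight of these occupation numbers is therefore at most $e^{-\mathcal A/h}$, where

$$\mathcal A=\Omega[\rho]-\tau\sum M_j^2-Ch\sum M_j$$

and $\tau\to0$ with the mesh. We know that $\Omega\ge|V|\omega_*$. By (2.9) and (2.10), also $\Omega\ge C^{-1}\sum M_j^2-C|V|$. Combine these bounds with weights $1-\vartheta$ and $\vartheta$. For a sufficiently fine mesh and small $h$,

$$\mathcal A\ge(\omega_*-C\vartheta)|V|+\vartheta h\sum N_i .$$

Summing over the $N_i$ gives $h|V|^{-1}\ln\Xi\le-\omega_*+C\vartheta+hC(\vartheta)$. Letting $h\to0$ and then $\vartheta\to0$ proves (3.18).

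### G. The phase diagram

We have proved the following.

**Theorem.** *Fix $a>b>0$ and ranges as in (2.3). For every sufficiently large $x_0$, the following statements hold throughout those ranges, in every periodic cube whose side is a multiple of $2\pi$.*

1. *Every global minimizer of (2.1) is isotropic, uniform uniaxial nematic, or smectic A. The smectic has layer spacing $2\pi$, a nonconstant number density, and the exact form*
$$\rho(x,e)=\exp\left[h_0(n\cdot e)+h_1(n\cdot e)\cos(n\cdot x+t_0)\right].$$
*The minimizer is unique up to the choice of $n$ and $t_0$, except at one chemical potential $\mu_1$ on each isotherm, where two phases coexist.*

2. *There is a temperature $T_*$ such that, for $T<T_*$, the fluid is isotropic for $\mu<\mu_1$ and smectic A for $\mu>\mu_1$. The density jumps at $\mu_1$.*

3. *For $T>T_*$ there is $\mu_2>\mu_1$ such that the fluid is isotropic for $\mu<\mu_1$, nematic for $\mu_1<\mu\le\mu_2$, and smectic A for $\mu>\mu_2$. The density jumps at $\mu_1$. The transition at $\mu_2$ is continuous.*

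4. *The quantity $-\min\Omega/|V|$ is the Kac limit of $P/k_BT$, where $P$ is the pressure of the particle system. The convergence is uniform in the volume.*

In both ordered phases $\overline{P_2}=1-O(1/L)$. Table I gives the other transition parameters.

**Table I.** Transition parameters as $x_0\to\infty$, where $T_*\to r_+$. In the first row, $A$ is the positive root of $A=2(r_+/T)\,I_1(A)/I_0(A)$.

| Temperature | Transition | Order | Density | $\overline{\cos t}$ in the denser phase |
|---|---|---|---|---|
| $T<T_*$ | I–Sm A | first | $r_-\to r_+$ | $I_1(A)/I_0(A)$ |
| $T>T_*$ | I–N | first | $r_-\to r_+$ | $0$ |
| $T>T_*$ | N–Sm A | continuous | $T$ | $\propto(\mu-\mu_2)^{1/2}$ near $\mu_2$ |

## IV. Discussions

The theorem gives the two phase sequences found in [2,3]. In [3], the uniaxial symmetry, the one-dimensional modulation along the director and the single harmonic in the molecular field are assumed. For the interaction (1.2) all three follow from minimization. Biaxial, tilted, columnar, crystalline and defective states have strictly higher grand potential. The result holds deep in the smectic phase as well as near its boundary, because the ranges (2.3) are arbitrary.

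Two features of the interaction drive the proof. The narrow peak of the GB factor separates ordered from disordered regions, a mechanism known from lattice models [17]. The term $S\!:\!S'$ penalizes density waves that are not axially symmetric about their wave vector. The kernel $U$ enters the minimization only through (2.9) and (3.3). Statements 1–3 therefore hold for every continuous finite-range kernel with those two properties.

The result has three limitations.

- The interaction is designed to make the comparison (2.9) sharp. It has no hard core, its zeros fix the layer spacing, and the elongation enters only through $\epsilon$ and $L$. The corresponding theorem for the full GB potential remains open.
- The required $x_0$ is large, and we have not estimated it. We make no quantitative claim for $x_0=4.4$. In particular, the N–Sm A transition is continuous here, whereas [3] finds a jump.
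- The link to particles is made in the Kac limit. At finite interaction range, layer fluctuations are expected to destroy strict positional order in three dimensions [18].
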